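\documentclass[12pt,a4paper]{article}
\usepackage[top=3.3cm, bottom=2.5cm, left=2.9cm, right=2.9cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[round]{natbib}
\usepackage[breaklinks,colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{\indent Theorem}
\newtheorem{cor}[thm]{\indent Corollary}
\newtheorem{claim}{Claim}
\newenvironment{myproof}{{\indent\mbox{\em Proof.\ }}}{\hfill$\blacksquare$\vspace{1pt}}
\newenvironment{claimproof}{{\noindent\mbox{\em Proof.\ }}}{\hfill\qed\vspace{0pt}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\AT}{AT}
\newcommand{\chol}{\ch_{\mathrm{OL}}}
\newcommand{\T}{\mathcal T}

\title{On the choice number of circular-arc graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{circular-arc graph} records which pairs in a finite family of arcs of a circle intersect. A graph is \emph{chromatic-choosable} if it can be properly colored from arbitrary lists, one for each vertex, whose size is its chromatic number. Interval graphs are chromatic-choosable because they can be colored greedily. Among the other circular-arc graphs, the property had been established for special families, such as powers of cycles. In this work, we prove that every circular-arc graph is chromatic-choosable and, more strongly, that its Alon--Tarsi number equals its chromatic number. The same holds for all 1-perfectly orientable graphs and all fuzzy circular interval graphs. The latter case confirms a conjecture of Gravier and Maffray for one of the two types of connected quasi-line graphs. We also show that all $H$-graphs are chromatic-choosable if and only if no component of $H$ has more than one cycle.
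\end{abstract}

\section{Introduction}

A finite family of sets is a \emph{model} of a graph if the sets correspond to the vertices in such a way that two sets meet precisely when their vertices are adjacent. Graphs with a model by intervals of a line are \emph{interval graphs}, and graphs with a model by arcs of a circle are \emph{circular-arc graphs}. If the arcs can be chosen so that none contains another, the graph is a \emph{proper circular-arc graph}. Much of the theory of circular-arc graphs asks which properties of interval graphs survive when the line is closed up into a circle. For instance, \citet{GS} extended the forbidden induced subgraph characterization of interval graphs to \emph{normal Helly circular-arc graphs}, those with a model in which no three or fewer arcs cover the circle \citep[see also][]{CGS}.

Coloring is one of the places where the two classes differ most. An interval graph can be colored greedily with $\omega$ colors, where $\omega$ is its clique number. A circular-arc graph may need more. \citet{Tuc} proved that $3\omega/2$ colors suffice for normal Helly circular-arc graphs, and \citet{Kar} extended this bound to all circular-arc graphs. \citet{GJMP} showed that computing the chromatic number of a circular-arc graph is NP-hard.

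List coloring was introduced by \citet{Viz} and \citet*{ERT}. A graph $G$ is \emph{$k$-choosable} if, however each vertex is given a list of $k$ colors, $G$ has a proper coloring in which every vertex gets a color from its list. The least such $k$ is the \emph{choice number} $\ch(G)$. It is at least the chromatic number $\chi(G)$, and it is unbounded already on bipartite graphs. When $\ch(G)=\chi(G)$, the graph is called \emph{chromatic-choosable}. Two major theorems of the subject establish this equality for line graphs of bipartite multigraphs \citep{Gal} and for graphs with at most $2\chi+1$ vertices \citep{NRW}. \citet{GM97,GM98} conjectured that it holds for all claw-free graphs, a statement that contains the list edge-coloring conjecture. For interval graphs the equality follows from greedy coloring, whereas for circular-arc graphs greedy coloring gives only $\ch\leq 2\omega-1$.

Several families of circular-arc graphs have been shown to be chromatic-choosable, each by its own argument. \citet{ERT} dealt with the complements of perfect matchings. \citet{Woo} dealt with the line graphs of \emph{multicircuits}, which are cycles with multiple edges allowed, and \citet{KW} devoted two papers to the total graphs of multicircuits. The closest result to ours is due to \citet{PW}, who used the method of \citet{AT} to settle the powers of cycles and their uniform inflations. To the best of our knowledge, the question was open for proper circular-arc graphs and for normal Helly circular-arc graphs.

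In this work, we prove that all circular-arc graphs are chromatic-choosable (Theorem~\ref{thm:main}). In particular, the bound of Tucker and Karapetyan holds for list coloring. Our theorem also covers on-line list coloring and applies to a larger class of graphs, which contains the fuzzy circular interval graphs. By the structure theorem of \citet{CS}, every connected quasi-line graph is either a fuzzy circular interval graph or a composition of strips, the latter being a generalization of line graphs. We thus confirm the conjecture of Gravier and Maffray for the first type. We do not address the second.

The proof uses the polynomial method. It is a known idea to write a coefficient of the graph polynomial as a signed sum over colorings and then to show that the signs agree; see, for example, \citet{EG} on edge-colorings of regular planar graphs. Our contribution is a construction that enlarges the graph, and multiplies its polynomial by further factors, until every optimal coloring contributes exactly $1$ to the sum. The construction uses only the existence of an optimal coloring, which is why it applies to a class in which the chromatic number is hard to compute. It does not provide a polynomial-time algorithm for finding the list coloring.

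\section{Preliminaries}

Graphs are finite and simple, unless they are called multigraphs. A \emph{clique} is a set of pairwise adjacent vertices, possibly empty. A \emph{$k$-coloring} is a proper coloring with colors from $\{1,\ldots,k\}$. In an oriented graph, $q\to p$ denotes an edge with \emph{tail} $q$ and \emph{head} $p$. We write $N^+(q)$ for the set of out-neighbors of $q$, and $N^+[q]=N^+(q)\cup\{q\}$. A \emph{pseudoforest} is a graph in which each component has at most one cycle.

Fix a linear order on the vertices of a graph $G$ and take one variable $x_v$ for each vertex $v$. The \emph{graph polynomial} of $G$ is
\[
 f_G=\prod_{uv\in E(G),\ u<v}(x_u-x_v).
\]
The \emph{Alon--Tarsi number} $\AT(G)$ is the least $k\geq1$ such that some monomial with all exponents at most $k-1$ has a nonzero coefficient in $f_G$.

The \emph{on-line choice number} $\chol(G)$ is defined by a game. In each round, an adversary names a nonempty set of uncolored vertices, and we give a new color to an independent subset of it. Then $\chol(G)$ is the least $k$ for which we can ensure that every vertex is colored no later than the $k$-th time it is named. \citet{AT} proved that $\ch(G)\leq\AT(G)$, and this was later refined as follows.

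\begin{thm}[\citealp{AT,Sch10}]\label{thm:AT}
Every graph $G$ satisfies $\chi(G)\leq\ch(G)\leq\chol(G)\leq\AT(G)$.
\end{thm}

To show that our hypotheses are needed, we will use the description of the $2$-choosable graphs. The \emph{core} of a connected graph is what remains after repeatedly deleting vertices of degree one. The graph $\theta_{2,2,2m}$ consists of two vertices joined by three internally disjoint paths of lengths $2$, $2$, and $2m$.

\begin{thm}[\citealp{ERT}]\label{thm:ERT}
A connected graph is $2$-choosable if and only if its core is a single vertex, an even cycle, or $\theta_{2,2,2m}$ for some $m\geq1$.
\end{thm}

Our algebraic tool is a special case of the coefficient formula of \citet{Sch08}, \citet{Las}, and \citet{KP}. Its proof is short and we include it.

\begin{thm}\label{thm:coefficient}
Let $V$ be a finite set, let $k\geq1$, and let $f$ be a real polynomial in the variables $x_v$, $v\in V$, of total degree at most $(k-1)\vert V\vert$. For $j\in\{1,\ldots,k\}$, let $\pi(j)$ be the product of the numbers $j-i$ over all $i\in\{1,\ldots,k\}\setminus\{j\}$. Then the coefficient of $\prod_{v\in V}x_v^{k-1}$ in $f$ equals
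\begin{equation}\label{eq:sum}
 \sum_{c\colon V\to\{1,\ldots,k\}}\ \frac{f(c)}{\prod_{v\in V}\pi(c(v))},
\end{equation}
where $f(c)$ is the value of $f$ when $x_v=c(v)$ for all $v$.
\end{thm}
\begin{myproof}
By linearity, we may assume that $f=\prod_v x_v^{d_v}$. Then \eqref{eq:sum} equals $\prod_v s(d_v)$, where $s(d)=\sum_{j=1}^k j^d/\pi(j)$. By Lagrange interpolation, $s(d)$ is the coefficient of $x^{k-1}$ in the polynomial of degree less than $k$ that agrees with $x^d$ at $1,\ldots,k$. Hence $s(d)=0$ for $d<k-1$, and $s(k-1)=1$. Since $\sum_v d_v\leq(k-1)\vert V\vert$, either every $d_v$ equals $k-1$ and the product is $1$, or some $d_v$ is less than $k-1$ and the product is $0$.
\end{myproof}

We now define the graphs to which our theorem applies. An orientation of a graph $H$ is \emph{1-perfect} if $N^+(p)$ is a clique for every vertex $p$. Graphs with such an orientation, first considered by \citet{Skr}, are called \emph{1-perfectly orientable}. Given a 1-perfect orientation of $H$, we call a set $M$ of edges of $H$ \emph{admissible} if
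\begin{enumerate}
 \item[(M1)] no two edges of $M$ share an endpoint, and
 \item[(M2)] no set $N^+(r)$, $r\in V(H)$, contains both endpoints of an edge of $M$.
\end{enumerate}
Following \citet{CS}, a graph $G$ is a \emph{thickening} of $(H,M)$ if $V(G)$ is the disjoint union of cliques $V_p$, $p\in V(H)$, such that the following hold for all distinct $p,q\in V(H)$:
\begin{itemize}
 \item if $pq\in E(H)\setminus M$, then all edges between $V_p$ and $V_q$ are present;
 \item if $pq\notin E(H)$, then there are no edges between $V_p$ and $V_q$.
\end{itemize}
When $pq\in M$, the edges between $V_p$ and $V_q$ are arbitrary. We allow $V_p$ to be empty. Let $\T$ be the class of all thickenings of pairs $(H,M)$, where $H$ has a 1-perfect orientation for which $M$ is admissible. This class is closed under taking induced subgraphs, adding isolated vertices, and replacing vertices by cliques. Taking $M=\emptyset$ shows that it contains every 1-perfectly orientable graph.

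Two further classes will be relevant. For a graph $H$, an \emph{$H$-graph} is a graph with a model consisting of vertex sets of connected subgraphs of some subdivision of $H$ \citep{BHT}. Thus the $K_2$-graphs are the interval graphs and the $K_3$-graphs are the circular-arc graphs. A graph $G$ is a \emph{fuzzy circular interval graph} \citep{CS} if there are a map $\Phi$ from $V(G)$ to a circle and a finite set $\mathcal I$ of closed arcs with the following properties:
\begin{enumerate}
 \item[(F1)] each arc of $\mathcal I$ has two distinct endpoints, no arc of $\mathcal I$ contains another, and no two share an endpoint;
 \item[(F2)] any two adjacent vertices are mapped into a common arc of $\mathcal I$;
 \item[(F3)] any two distinct vertices mapped into a common arc of $\mathcal I$ are adjacent, except possibly when their images are the two endpoints of that arc.
\end{enumerate}
These graphs need not be circular-arc graphs: they include the complements of all bipartite graphs.

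Parts (i) and (ii) of the next theorem are known \citep[see][]{BHP}. We prove all three parts.

\begin{thm}\label{thm:classes}
The class $\T$ contains
\begin{enumerate}
 \item[(i)] all circular-arc graphs;
 \item[(ii)] all $H$-graphs, for every pseudoforest $H$;
 \item[(iii)] all fuzzy circular interval graphs.
\end{enumerate}
\end{thm}
\begin{myproof}
(i) Take a model by closed arcs, none of which is the whole circle, and traverse each arc clockwise. If two arcs meet, then one of them contains the first point of the other. We can therefore orient the edges so that $u\to v$ only if the arc of $v$ contains the first point of the arc of $u$. The arcs of the out-neighbors of $u$ then share a point, so the orientation is 1-perfect.

(ii) A subdivision $F$ of a pseudoforest is a pseudoforest, so it has an orientation in which every vertex has at most one out-neighbor. Let $S$ be a nonempty set of vertices inducing a connected subgraph of $F$. Following out-edges of $F[S]$ from any vertex of $S$ leads to a sink or to a directed cycle of $F[S]$. Adjacent vertices lead to the same one, and hence all vertices of $S$ do. So there is a vertex $r(S)\in S$ that can be reached from each vertex of $S$ by a directed path within $S$.

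Suppose that two such sets $S$ and $S'$ share a vertex $x$. Of the directed paths from $x$ to $r(S)$ and from $x$ to $r(S')$, one is an initial segment of the other. Thus $r(S)\in S'$ or $r(S')\in S$. We can therefore orient the edges of an $H$-graph so that $S\to S'$ only if $r(S)\in S'$, and this orientation is 1-perfect.

(iii) Let $G$, $\Phi$, and $\mathcal I$ be as in the definition. A vertex mapped outside all arcs of $\mathcal I$ is isolated, so we may assume that there is none. Let $H$ have vertex set $\Phi(V(G))$, with two points adjacent if they lie in a common arc of $\mathcal I$. Let $M$ consist of the edges $pq$ of $H$ such that exactly one arc of $\mathcal I$ contains both $p$ and $q$, and $p$ and $q$ are its endpoints. By (F1)--(F3), $M$ satisfies (M1) and $G$ is a thickening of $(H,M)$, with $V_p=\Phi^{-1}(p)$.

Write $[p,q]$ for the clockwise arc from $p$ to $q$. Orient the edges of $H$ so that $q\to p$ only if $[p,q]$ is contained in an arc of $\mathcal I$. Let $r$ be a vertex with at least one out-neighbor. The arcs $[p,r]$ with $p\in N^+(r)$ are nested, so a single arc $I\in\mathcal I$ contains all of them. In particular, $N^+(r)$ is a clique. If $N^+(r)$ contained both endpoints of an edge of $M$, they would be the endpoints of $I$, say $I=[p,q]$. But then $[q,r]\subseteq[p,q]$, which is impossible because $r\neq q$. Hence the orientation is 1-perfect and (M2) holds.
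\end{myproof}

\section{Chromatic-choosability of circular-arc graphs and related classes}

We first prove our main result and then derive its consequences. A reader interested only in circular-arc graphs may take $M=\emptyset$ throughout the proof, in which case there are no paired vertices.

\begin{thm}\label{thm:main}
Every graph $G$ in $\T$ satisfies
\[
 \chi(G)=\ch(G)=\chol(G)=\AT(G).
\]
In particular, these equalities hold for all circular-arc graphs, all 1-perfectly orientable graphs, and all fuzzy circular interval graphs.
\end{thm}
\begin{myproof}
By Theorems~\ref{thm:AT} and \ref{thm:classes}, it is enough to show that $\AT(G)\leq\chi(G)$ for every nonempty $G\in\T$. Let $G$ be a thickening of $(H,M)$ with cliques $V_p$, where $M$ is admissible for a fixed 1-perfect orientation of $H$. Let $k=\chi(G)$ and let $\varphi$ be a $k$-coloring of $G$.

Consider an edge $q\to p$ of $M$, and let $m\geq0$ be the number of colors that $\varphi$ uses on both $V_p$ and $V_q$. Denote the vertices with these colors by
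\[
 a_1,\ldots,a_m\in V_p\quad\text{and}\quad b_1,\ldots,b_m\in V_q,\qquad\text{where }\varphi(a_i)=\varphi(b_i)\text{ for each }i.
\]
We call these vertices \emph{paired}. Whenever we consider an edge $q\to p$ of $M$, the symbols $m$, $a_i$, and $b_i$ refer to that edge. By (M1), no vertex is paired through more than one edge of $M$.

Let $G'$ be obtained from $G$ by adding, for each edge $q\to p$ of $M$, all missing edges between $V_p$ and $V_q$ except $a_1b_1,\ldots,a_mb_m$. Then $G'$ is still a thickening of $(H,M)$, and $\varphi$ is a $k$-coloring of $G'$. For each vertex $q$ of $H$, we define sets $S_q$ and $R_q$ as follows:
\begin{itemize}
 \item $S_q$ is the union of the sets $V_r$ with $r\in N^+[q]$.
 \item If $q$ is not the tail of an edge of $M$, then $R_q=S_q$.
 \item If $q\to p$ is an edge of $M$, then $R_q=S_q\setminus\{b_1,\ldots,b_m\}$.
\end{itemize}

\begin{claim}\label{claim:cliques}
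Each $R_q$ is a clique of $G'$. If $q\to p$ is an edge of $M$, then $a_i\in R_q$ and $b_i$ is adjacent in $G'$ to every vertex of $R_q\setminus\{a_i\}$.
\end{claim}
\begin{claimproof}
The set $N^+[q]$ is a clique of $H$. By (M2), any edge of $M$ with both endpoints in $N^+[q]$ has tail $q$, and by (M1) there is at most one such edge. If there is none, then $S_q$ is a clique of $G'$. If there is one, say $q\to p$, then the only nonadjacent pairs of vertices of $S_q$ are the pairs $\{a_i,b_i\}$. Both assertions follow.
\end{claimproof}

\medskip\textbf{Constructing a supergraph of $G$.} By Claim~\ref{claim:cliques}, $\vert R_q\vert\leq k$. For each $q\in V(H)$, let $W_q$ be a set of $k-\vert R_q\vert$ new vertices, these sets being pairwise disjoint, and let $Q_q=R_q\cup W_q$. Let $G^*$ arise from $G'$ by adding all the new vertices and the following edges:
\begin{itemize}
 \item for each $q\in V(H)$, every edge joining a vertex of $W_q$ to another vertex of $Q_q$;
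 \item for each edge $q\to p$ of $M$, every edge between $W_q$ and $\{b_1,\ldots,b_m\}$.
\end{itemize}
Each $Q_q$ is then a clique of $G^*$ with exactly $k$ vertices.

\begin{claim}\label{claim:colorings}
The graph $G^*$ has a $k$-coloring. Moreover, every $k$-coloring $c$ of $G^*$ satisfies $c(a_i)=c(b_i)$ for every edge $q\to p$ of $M$ and every $i\in\{1,\ldots,m\}$.
\end{claim}
\begin{claimproof}
Extend $\varphi$ by assigning to the vertices of each $W_q$, bijectively, the colors that do not occur on $R_q$. The only neighbors of $W_q$ outside $Q_q$ are the vertices $b_i$, in case $q$ is the tail of an edge of $M$. They cause no conflict, because $\varphi(b_i)=\varphi(a_i)$ and $a_i\in R_q$. So the extension is a $k$-coloring of $G^*$.

Now let $c$ be any $k$-coloring of $G^*$. It uses all $k$ colors on $Q_q$. By Claim~\ref{claim:cliques} and the construction, $b_i$ is adjacent to every vertex of $Q_q\setminus\{a_i\}$. Hence $c(b_i)=c(a_i)$.
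\end{claimproof}

\medskip We next associate a set $O(v)$ with each vertex $v$ of $G^*$. If $v\in V_q\cup W_q$ and $v$ is not paired, then $v\in Q_q$ and we let
\[
 O(v)=Q_q\setminus\{v\}.
\]
For each edge $q\to p$ of $M$ and each $i\in\{1,\ldots,m\}$, we let
\begin{align*}
 O(a_i)&=\bigl(Q_p\setminus\{a_i,\ldots,a_m\}\bigr)\cup\{b_{i+1},\ldots,b_m\},\\
 O(b_i)&=\bigl(Q_q\setminus\{a_1,\ldots,a_i\}\bigr)\cup\{b_1,\ldots,b_{i-1}\}.
\end{align*}
It may happen that both $u\in O(v)$ and $v\in O(u)$. Claims~\ref{claim:rainbow} and \ref{claim:cover} state the two properties of these sets that we need.

\begin{claim}\label{claim:rainbow}
For each vertex $v$ of $G^*$, we have $\vert O(v)\vert=k-1$, and every $k$-coloring $c$ of $G^*$ maps $O(v)$ bijectively onto $\{1,\ldots,k\}\setminus\{c(v)\}$.
\end{claim}
\begin{claimproof}
If $v$ is not paired, this holds because $O(v)\cup\{v\}$ is a clique with $k$ vertices. Consider an edge $q\to p$ of $M$. By (M1), $p$ is not the tail of an edge of $M$, so both $Q_p$ and $Q_q$ contain $a_1,\ldots,a_m$. Neither contains any $b_j$: for $Q_p$ this is because $q\notin N^+[p]$, and for $Q_q$ it holds by definition. Thus replacing each $b_j$ by $a_j$ maps $O(a_i)$ bijectively onto $Q_p\setminus\{a_i\}$, and $O(b_i)$ bijectively onto $Q_q\setminus\{a_i\}$. By Claim~\ref{claim:colorings}, this replacement preserves colors and $c(a_i)=c(b_i)$. Since $Q_p$ and $Q_q$ are cliques with $k$ vertices, the claim follows.
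\end{claimproof}

\begin{claim}\label{claim:cover}
If $uv$ is an edge of $G^*$, then $u\in O(v)$ or $v\in O(u)$.
\end{claim}
\begin{claimproof}
Suppose first that $u\in W_q$ for some $q$. Then either $v\in Q_q\setminus\{u\}=O(u)$, or $q$ is the tail of an edge of $M$ and $v=b_i$ for some $i$, in which case $u\in O(v)$. By symmetry, we may now assume that $uv$ is an edge of $G'$.

Suppose next that $u,v\in V_p\cup V_q$ for some edge $q\to p$ of $M$. Let $U_p$ and $U_q$ be the sets of vertices of $V_p$ and $V_q$ that are not paired. By definition,
\begin{itemize}
 \item $O(w)$ contains $V_p\setminus\{w\}$ for every $w\in U_p$;
 \item $O(w)$ contains $(V_p\cup U_q)\setminus\{w\}$ for every $w\in U_q$;
 \item $O(b_i)$ contains $U_p\cup U_q$ for every $i$.
\end{itemize}
This accounts for all edges with an endpoint in $U_p\cup U_q$. Since $a_i$ and $b_i$ are nonadjacent, the remaining edges are $a_ia_j$, $b_ib_j$, $a_ib_j$, and $b_ia_j$ with $i<j$. For these we have $a_i\in O(a_j)$, $b_i\in O(b_j)$, $b_j\in O(a_i)$, and $a_j\in O(b_i)$, respectively.

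In every other case, after possibly exchanging $u$ and $v$, we have $u\in V_s$ and $v\in V_r$, where either $r=s$ and $s$ is on no edge of $M$, or $s\to r$ is an edge of $H$ that is not in $M$. Either way, $v\in Q_s$. If $u$ is not paired, then $v\in Q_s\setminus\{u\}=O(u)$. If $u$ is paired, then $O(u)$ contains all of $Q_s$ except for some vertices of $V_p$, where $p$ is the head of the edge of $M$ at $s$. As $r$ is not an endpoint of that edge, again $v\in O(u)$.
\end{claimproof}

\medskip We now consider the polynomial
\[
 f=\prod_{v\in V(G^*)}\ \prod_{u\in O(v)}(x_v-x_u).
\]

\begin{claim}\label{claim:count}
The coefficient of $\prod_{v\in V(G^*)}x_v^{k-1}$ in $f$ is the number of $k$-colorings of $G^*$.
\end{claim}
\begin{claimproof}
By Claim~\ref{claim:rainbow}, $f$ is a product of $(k-1)\vert V(G^*)\vert$ linear factors, so Theorem~\ref{thm:coefficient} applies. Let $c\colon V(G^*)\to\{1,\ldots,k\}$. If $c$ gives the same color to two adjacent vertices, then $f(c)=0$ by Claim~\ref{claim:cover}. Otherwise $c$ is a $k$-coloring, and Claim~\ref{claim:rainbow} gives
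\[
 \prod_{u\in O(v)}\bigl(c(v)-c(u)\bigr)=\pi(c(v))\qquad\text{for every }v\in V(G^*).
\]
The term of \eqref{eq:sum} corresponding to $c$ is then equal to $1$.
\end{claimproof}

\medskip By Claims~\ref{claim:colorings} and \ref{claim:count}, the monomial $\prod_{v\in V(G^*)}x_v^{k-1}$ has a positive coefficient in $f$. By Claim~\ref{claim:cover}, each edge $uv$ of $G$ contributes a factor $\pm(x_u-x_v)$ to $f$, so $f=f_G\cdot g$ for some polynomial $g$. Hence some monomial with a nonzero coefficient in $f_G$ divides $\prod_{v\in V(G^*)}x_v^{k-1}$. All its exponents are at most $k-1$, and therefore $\AT(G)\leq k$.
\end{myproof}

\medskip Neither condition on $M$ can be dropped. The domino, that is, the $2\times3$ grid, is a thickening of a directed path on three vertices with both edges in $M$; here only (M1) fails. The graph $K_{2,4}$ is a thickening of the graph consisting of one edge $pq\in M$ and four further vertices whose out-neighbors are $p$ and $q$; here only (M2) fails. Both graphs are bipartite and, by Theorem~\ref{thm:ERT}, neither is $2$-choosable.

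Theorem~\ref{thm:main} transfers results on coloring circular-arc graphs to list coloring. For comparison with part (ii) below, deciding $k$-choosability of bipartite graphs is $\Pi_2^p$-complete for every fixed $k\geq3$ \citep{GT}.

\begin{cor}\label{cor:arcs}
The following hold for circular-arc graphs, given together with a model.
\begin{enumerate}
 \item[(i)] The choice number is at most $\lfloor3\omega/2\rfloor$, and it equals $\omega$ if the graph is perfect.
 \item[(ii)] Deciding $k$-choosability takes polynomial time for each fixed $k$, and is NP-complete when $k$ is part of the input.
 \item[(iii)] The choice number of a proper circular-arc graph can be computed in polynomial time.
\end{enumerate}
\end{cor}
\begin{myproof}
The same statements for the chromatic number and $k$-colorability are due to \citet{Kar}, \citet{GJMP}, and \citet{OBB}, respectively. Apply Theorem~\ref{thm:main}.
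\end{myproof}

\medskip We can also say exactly which host graphs may take the place of the circle.

\begin{cor}\label{cor:H}
Let $H$ be a graph. Every $H$-graph is chromatic-choosable if and only if $H$ is a pseudoforest.
\end{cor}
\begin{myproof}
Sufficiency follows from Theorems~\ref{thm:classes} and \ref{thm:main}. Conversely, suppose that a component $C$ of $H$ has at least two cycles, and let $G$ arise from $C$ by replacing each edge by a path of length four. Then $G$ is an $H$-graph: subdivide each edge of $G$ once more and represent each vertex of $G$ by its closed neighborhood in the resulting graph. Moreover, $G$ is bipartite, and its core has at least two cycles but no cycle of length four. By Theorem~\ref{thm:ERT}, $\ch(G)>2=\chi(G)$.
\end{myproof}

\medskip The next corollary contains the results of \citet{Woo} and \citet{KW} on multicircuits and that of \citet{PW} on powers of cycles. The \emph{total graph} of a multigraph has its vertices and edges as vertices, two of them being adjacent when they are adjacent or incident. The \emph{$t$-th power} of a graph joins any two vertices at distance at most $t$.

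\begin{cor}\label{cor:total}
Let $F$ be a loopless multigraph whose underlying simple graph $H$ is a pseudoforest. Then the line graph of $F$, the total graph of $F$, and all powers of $H$ belong to $\T$ and hence are chromatic-choosable.
\end{cor}
\begin{myproof}
Let $H_1$ arise from $H$ by subdividing each edge once. Represent each vertex of $F$ by its closed neighborhood in $H_1$, and each edge of $F$ with endpoints $u$ and $v$ by the set consisting of $u$, $v$, and the vertex subdividing $uv$. This is a model of the total graph of $F$, which contains the line graph as an induced subgraph. The balls of radius $t$ in $H_1$ centered at the vertices of $H$ form a model of the $t$-th power of $H$. So all these graphs are $H$-graphs, and Theorems~\ref{thm:classes} and \ref{thm:main} apply.
\end{myproof}

\medskip Finally, a graph is \emph{$(a:b)$-choosable} if, from arbitrary lists of size $a$, one can choose $b$ colors for each vertex so that adjacent vertices receive disjoint sets. It is \emph{$(a:b)$-colorable} if this can be done when all lists are $\{1,\ldots,a\}$. \citet{ERT} asked whether every $(a:b)$-choosable graph is $(at:bt)$-choosable for all positive integers $t$. The answer is negative in general \citep{DHS}, but it is positive for circular-arc graphs.

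\begin{cor}\label{cor:ab}
A graph in $\T$ is $(a:b)$-choosable if and only if it is $(a:b)$-colorable. In that case, it is $(at:bt)$-choosable for every positive integer $t$.
\end{cor}
\begin{myproof}
Choosability implies colorability. Conversely, let $G\in\T$ be $(a:b)$-colorable, and replace each vertex by a clique with $b$ vertices. The resulting graph is $a$-colorable and belongs to $\T$, so it is $a$-choosable by Theorem~\ref{thm:main}. Giving each of the $b$ copies of a vertex the list of that vertex shows that $G$ is $(a:b)$-choosable. The last assertion follows because replacing each color by $t$ new colors shows that an $(a:b)$-colorable graph is $(at:bt)$-colorable.
\end{myproof}

\end{document}
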